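\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maint}{Theorem \ref{main}}
\newtheorem*{negat}{Theorem \ref{negative}}
\newtheorem*{finc}{Corollary \ref{finite}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\K}{\mathrm K}
\newcommand{\B}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\NC}{\mathrm{NC}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Wide}{Wide}
\DeclareMathOperator{\Hom}{Hom}
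\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cl}{cl}

\title[Localizing subcategories of $\B(X)$ for a poset $X$]
{Localizing subcategories in the bootstrap category of C*-algebras over a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadareishvili described the localizing subcategories of the bootstrap category over a finite totally ordered space by noncrossing partitions. We determine all countable posets to which this description extends. A finite $T_0$-space qualifies exactly when its incidence form is positive definite. The lattice is then a product, over $\Spec\Z$, of noncrossing partition lattices of a simply laced Weyl group. Over every other finite space there are $2^{2^{\aleph_0}}$ localizing subcategories, and no support defined by coproduct-preserving homological functors separates them. The infinite spaces that qualify include those describing filtrations of any countable ordinal length.
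\end{abstract}
\maketitle

\section{Introduction}

The localizing subcategories of a triangulated category record which objects can be built from which others by means of cones and coproducts. To classify them, one usually chooses a family of homological functors and attaches to each subcategory its \emph{support}, the set of those functors that do not vanish on it. One then has to show that the support remembers the subcategory, and to say which supports occur. This paper finds the spaces over which this can be done in equivariant Kasparov theory.

Let $X$ be a nonempty countable poset. We give it the Alexandrov topology, whose open sets are the upward closed ones. Every finite $T_0$-space arises in this way. Let $\mathfrak{KK}(X)$ be the Kasparov category of separable C*-algebras over $X$, and let $P_x$ be the algebra $\mathbb C$ placed at the point $x$. The \emph{bootstrap category} $\B(X)$ is the localizing subcategory generated by the $P_x$; coproducts are always countable. This is the definition of Meyer--Nest \cite{MN09} for finite $X$, and we keep it for infinite $X$. We write $\Loc\B(X)$ for the lattice of localizing subcategories. An object is \emph{finite} if it is obtained from the $P_x$ by finitely many cones and suspensions. For $p\in\Spec\Z$, let $\kappa(p)$ be the algebra in the ordinary bootstrap class with $\K_0=\Fp$ and $\K_1=0$, where $\mathbb F_0=\mathbb Q$.

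\subsection*{Classification for finite filtrations}

For a point, Dell'Ambrogio \cite{Del11} identified $\Loc\B(X)$ with the power set of $\Spec\Z$. For a chain with $n$ points, Nadareishvili \cite{Nad16} proved that every localizing subcategory is generated by objects $C\otimes\kappa(p)$ with $C$ finite, and that
\[
\Loc\B(X)\cong\prod_{p\in\Spec\Z}\NC_{n+1},
\]
where $\NC_{n+1}$ is the lattice of noncrossing partitions of $n+1$ points. Hashimoto \cite{Has26} recently showed that reorienting a Hasse diagram which is a tree does not change $\B(X)$. So the same lattice appears for \emph{accordion spaces}, whose Hasse diagrams are paths.

There is a parallel theory for Dynkin quivers $Q$. Ingalls--Thomas \cite{IT09} matched wide subcategories of representations of $Q$ with the noncrossing partitions $\NC(W)$ of its Weyl group. Antieau--Stevenson \cite{AS16} classified the localizing subcategories of $\mathrm D(RQ)$, for $R$ commutative noetherian, by functions $\Spec R\to\NC(W)$. Noncrossing partitions of an infinite set occur in the classification of thick subcategories by Gratz--Stevenson \cite{GS16}.

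\subsection*{Classification for a general poset}

On the free abelian group $\Z^{(X)}$ with basis $(e_x)_{x\in X}$, consider the incidence forms
\[
\chi(v,w)=\sum_{x\le y}v_xw_y,\qquad q(v)=\chi(v,v).
\]
We call $X$ \emph{positive} if $q(v)>0$ for all $v\neq0$. For finite $X$, this says that all eigenvalues of the comparability graph of $X$ exceed $-2$. Such posets have been studied combinatorially; see \cite{Gas22} and the references there. For positive $X$, let $\Phi=\{\alpha\mid q(\alpha)=1\}$ be the set of \emph{roots}. For $S\subseteq\Phi$ put
\[
{}^\perp S=\{\alpha\in\Phi\mid\chi(\alpha,S)=0\},\qquad
S^\perp=\{\beta\in\Phi\mid\chi(S,\beta)=0\}.
\]
Let $\NC(X)$ be the lattice of all sets of the form ${}^\perp S$, ordered by inclusion. We also need a condition that holds trivially for finite spaces:
\begin{itemize}
\item[(F)] $X$ contains no infinite strictly increasing sequence, and each connected component of $X$ has only finitely many maximal points.
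\end{itemize}
Our main result removes both hypotheses, finite and totally ordered, from the theorem of \cite{Nad16}, and gives its exact range.

\begin{maint}
For a countable poset $X$, the following are equivalent:
\begin{itemize}
\item[(i)] every localizing subcategory of $\B(X)$ is generated by objects $C\otimes\kappa(p)$ with $C$ finite and $p\in\Spec\Z$;
\item[(ii)] $X$ is positive and satisfies \textup{(F)}.
\end{itemize}
If they hold, then $\Loc\B(X)\cong\prod_{p\in\Spec\Z}\NC(X)$.
\end{maint}

For example, for filtrations by ideals of countable ordinal length $\lambda$, each factor is the lattice of all noncrossing partitions of $\lambda+1$ (Corollary \ref{ordinal}).

Without positivity, no other choice of supports can repair the classification. Call a homological functor $\B(X)\to\mathfrak{Ab}$ \emph{continuous} if it preserves countable coproducts, and put $\mathfrak c=2^{\aleph_0}$.

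\begin{negat}
If $X$ is not positive, then the power set of $\mathbb R$ embeds into the poset $\Loc\B(X)$, which has exactly $2^{\mathfrak c}$ elements. Moreover, there are two different localizing subcategories on which exactly the same continuous homological functors vanish.
\end{negat}

Together, these theorems give a dichotomy for all finite spaces.

\begin{finc}
For a finite $T_0$-space $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is positive;
\item[(b)] $\Loc\B(X)\cong\prod_{p\in\Spec\Z}\NC(W)$ for a finite Weyl group $W$;
\item[(c)] localizing subcategories are determined by their supports for some family of continuous homological functors;
\item[(d)] every localizing subcategory is generated by one object;
\item[(e)] there are fewer than $2^{\mathfrak c}$ localizing subcategories.
\end{itemize}
In this case one can take for $W$ the Weyl group of the root system $\Phi$.
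\end{finc}

Both sides of the dichotomy appear among the ten connected four-point spaces. Four of them are accordions, and their lattice $\NC(X)$ has $42$ elements. The four stars and the diamond have type $D_4$, and $\NC(X)$ has $50$ elements. The remaining one, the pseudocircle, is not positive. We also show that the particular support used in \cite{Nad16}, defined by the K-theory of subquotients, suffices exactly for disjoint unions of accordions (Corollary \ref{accordion}). By Bentmann--K\"ohler \cite{BK11}, these are also the finite spaces for which filtrated K-theory has a Universal Coefficient Theorem.

Supports are left undecided for one class of spaces, the infinite positive posets that violate (F). For them we construct a localizing subcategory outside our classification, but we do not compute the whole lattice.

Section \ref{prelim} fixes notation. In Section \ref{systems} we work inside $\B(X)$ with the reflections of Bernstein--Gelfand--Ponomarev \cite{BGP73}, whose C*-algebraic counterparts are the subject of \cite{Has26}. We find Dynkin quivers in $\B(X)$ if $X$ is positive, and a Kronecker quiver otherwise. Section \ref{nonpositive} treats the second case and Section \ref{classification} the first.

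\section{Preliminaries}\label{prelim}

\subsection{The Kasparov category}

We write $[A,B]_*=\mathrm{KK}_*(X;A,B)$ and $[A,B]=[A,B]_0$. Angle brackets denote generated localizing subcategories. Localizing subcategories are closed under direct summands.

We use the following facts from \cite[Section 3]{MN09}. The category $\mathfrak{KK}(X)$ is triangulated, has countable coproducts, and satisfies $\Sigma^2\cong\mathrm{id}$. The exterior product $\mathfrak{KK}(X)\times\mathfrak{KK}\to\mathfrak{KK}(X)$ preserves triangles and coproducts in each variable. So does the subquotient functor $A\mapsto A(Z)$ for locally closed $Z\subseteq X$. Finally,
\[
[P_x,A]_*\cong\K_*\big(A(\{y\mid y\ge x\})\big).
\]
Hence $[P_x,P_y]_*$ is $\Z$ in degree $0$ if $x\le y$, generated by the identity map of $\mathbb C$, and is zero otherwise.

For a family $T$ of objects, $\cF(T)$ denotes the smallest triangulated subcategory containing $T$. For $Y\subseteq X$ put $\cF(Y)=\cF((P_y)_{y\in Y})$. Each finite object lies in $\cF(Y)$ for some finite $Y$. If $C$ is finite, then $[C,-]_*$ is continuous and takes countable values. If $D$ is also finite, then $[C,D]_*$ is finitely generated. In particular, there are only countably many finite objects up to isomorphism.

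The \emph{class} $\cl C\in\Z^{(X)}$ of a finite object has as its $x$-coordinate the Euler characteristic of $\K_*(C(\{x\}))$. It is additive on triangles, and $\cl P_x=e_x$. Therefore
\begin{equation}\label{euler}
\operatorname{rank}[C,D]_0-\operatorname{rank}[C,D]_1=\chi(\cl C,\cl D).
\end{equation}
A finite object $E$ is \emph{exceptional} if $[E,E]_0=\Z$ and $[E,E]_1=0$. Then $q(\cl E)=1$.

We abbreviate $A^p=A\otimes\kappa(p)$. The element $1\in\K_0(\kappa(p))$ gives a natural map $A\to A^p$. Part (a) of the next lemma is the reduction to residue fields used in \cite{Del11,Nad16}.

\begin{lemma}\label{kappa}
Let $A,C\in\B(X)$.
\begin{itemize}
\item[(a)] $\langle A\rangle=\langle A^p\mid p\in\Spec\Z\rangle$.
\item[(b)] Morphism groups into or out of $A^p$ are $\Fp$-vector spaces. For $p\ne p'$ we have $[C^{p'},A^p]_*=0$ and $(A^p)^{p'}=0$. Moreover, $(A^0)^0\cong A^0$, and $(A^p)^p\cong A^p\oplus\Sigma A^p$ for $p\neq0$.
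\item[(c)] Every morphism $C\to A^p$ extends to $C^p$. For $p=0$ the extension is unique.
\item[(d)] If $C$ is finite, there is a natural exact sequence
\[
0\to[C,A]_j\otimes\Fp\to[C,A^p]_j\to\Tor([C,A]_{j+1},\Fp)\to0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The algebras $\kappa(p)$ generate the ordinary bootstrap class \cite{Del11}, and so does $\mathbb C$. Tensoring with $A$ gives (a). By the Universal Coefficient Theorem \cite{RS87}, $\mathrm{KK}_0(\kappa(p),\kappa(p))=\Fp$. Together with the K\"unneth formula, this gives (b).

For $p\neq0$, the algebra $\kappa(p)$ is the cone of $p\colon\mathbb C\to\mathbb C$, while $\kappa(0)$ is a homotopy colimit of copies of $\mathbb C$. This gives (d). It also shows that $\kappa(p)\otimes\mathbb C\to\kappa(p)\otimes\kappa(p)$ has a left inverse $\mu$, because $p$ acts by zero on $\kappa(p)$ and $\mathbb Q\otimes\mathbb Q=\mathbb Q$. Then $(1_A\otimes\mu)\circ f^p$ extends $f\colon C\to A^p$. The cone of $C\to C^0$ lies in $\langle C^p\mid p\neq0\rangle$, so (b) gives uniqueness for $p=0$.
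\end{proof}

\subsection{Quivers}

Quivers are finite and have no oriented cycles. Modules over a path algebra are right modules, that is, contravariant representations. The Tits form of $Q$ is $q_Q(d)=\sum_id_i^2-\sum_{i\to j}d_id_j$. It is positive definite if and only if $Q$ is \emph{Dynkin}, by which we mean that each component has type $A$, $D$ or $E$. Let $k$ be a field. We use the following standard results.

\begin{itemize}
\item[(Q1)] The algebra $kQ$ is hereditary. Each countable-dimensional module has a resolution of length one by countable sums of indecomposable projectives.
\item[(Q2)] Let $Q$ be Dynkin. Each integer vector $d$ with $q_Q(d)=1$ is nonnegative or nonpositive. Dimension vectors give a bijection between indecomposable modules and the nonnegative such $d$, and indecomposable modules have endomorphism ring $k$ (Gabriel's theorem, see \cite{BGP73}). Every module is a direct sum of finite-dimensional indecomposables \cite{RT75}.
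\item[(Q3)] The reflection at a source $i$ reverses the arrows at $i$ and replaces $d_i$ by $\sum_{i\to j}d_j-d_i$. If $Q$ is Dynkin, $d\ge0$ and $q_Q(d)=1$, then finitely many such reflections turn $d$ into the unit vector at a source \cite{BGP73}.
\item[(Q4)] Let $Q$ be Dynkin with Weyl group $W$, and consider finite-dimensional $\mathbb CQ$-modules. A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. The wide subcategories form a lattice isomorphic to $\NC(W)$, the interval below a Coxeter element in the absolute order \cite{IT09}. They are exactly the categories $\{V\mid\Hom(V,S)=\Ext^1(V,S)=0\}$ for sets $S$ of indecomposables; see also \cite{Kra12}. Between two indecomposables, $\Hom$ and $\Ext^1$ are never both nonzero.
\end{itemize}

\section{Properties of $\B(X)$ and quiver systems}\label{systems}

\subsection{Some general results for quiver systems}

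\begin{definition}
A \emph{$Q$-system} $T$ consists of finite objects $T_i$, one for each vertex of $Q$, and morphisms $T_i\to T_j$, one for each arrow $i\to j$, such that $[T_i,T_j]_1=0$ and the paths from $i$ to $j$ form a $\Z$-basis of $[T_i,T_j]_0$ for all $i,j$.
\end{definition}

Given $T$, put $H_*(A)=\bigoplus_i[T_i,A]_*$. This is a continuous homological functor to graded $\Z Q$-modules. It detects isomorphisms in $\langle T\rangle$. It identifies morphisms between countable sums of the $T_i$ with homomorphisms between the corresponding projective modules. For the objects $P_x$, this is the invariant studied in \cite{BM17}.

\begin{lemma}\label{realize}
For every countable $\Fp Q$-module $V$ there is an object $A_V=(C_V)^p$ with $H_0(A_V)=V$ and $H_1(A_V)=0$, where $C_V$ is the cone of a morphism between countable sums of the $T_i$. For $A\in\B(X)$, every homomorphism $V\to H_0(A^p)$ is induced by a morphism $A_V\to A^p$. Hence there is a morphism
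\begin{equation}\label{approx}
A_{H_0(A^p)}\oplus\Sigma A_{H_1(A^p)}\longrightarrow A^p
\end{equation}
that induces an isomorphism on $H_*$. It is invertible if $A\in\langle T\rangle$.
\end{lemma}

\begin{proof}
Choose a resolution of $V$ as in (Q1) and lift its matrix to $\Z Q$. For $p=0$, first rescale each column to clear denominators. The lifted matrix is a morphism $F_1\to F_0$ between sums of the $T_i$. Let $C_V$ be its cone. By Lemma \ref{kappa}(d), $H_*(F_1^p)\to H_*(F_0^p)$ is the chosen resolution, so $A_V$ has the stated homology.

A homomorphism $V\to H_0(A^p)$ gives a morphism $F_0\to A^p$ that vanishes on $F_1$. This extends to $C_V$, and then to $A_V$ by Lemma \ref{kappa}(c). The extension induces the given homomorphism, because the two agree on generators. Applying this to $A$ and $\Sigma A$ gives \eqref{approx}.
\end{proof}

In particular, $A_V$ does not depend on the choices up to isomorphism, and $A_{\bigoplus V_n}\cong\bigoplus A_{V_n}$. Let $\Wide(\Fp Q)$ be the lattice of wide subcategories of countable $\Fp Q$-modules that are closed under countable sums.

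\begin{proposition}\label{wide}
There is a lattice isomorphism $\prod_p\Wide(\Fp Q)\cong\Loc\langle T\rangle$, given by
\[
(\cW_p)_p\longmapsto\{A\in\langle T\rangle\mid H_0(A^p),H_1(A^p)\in\cW_p\text{ for all }p\}.
\]
\end{proposition}

\begin{proof}
The subcategory on the right is localizing by the long exact sequence. By Lemma \ref{kappa}(b), it contains $A_V$ for an $\Fp Q$-module $V$ if and only if $V\in\cW_p$. So the map is an order embedding.

Given $\cL\subseteq\langle T\rangle$, let $\cW_p$ consist of the $\Fp Q$-modules $V$ with $A_V\in\cL$. By Lemma \ref{kappa}(a) and \eqref{approx}, the formula above recovers $\cL$. It remains to see that $\cW_p\in\Wide(\Fp Q)$. It is closed under countable sums and summands. For an exact sequence $0\to V'\to V\to V''\to0$, the horseshoe lemma gives a resolution of $V$ with a block triangular matrix. Choose a block triangular lift. The octahedral axiom then gives a triangle $A_{V'}\to A_V\to A_{V''}\to\Sigma A_{V'}$. So if two of the three modules lie in $\cW_p$, so does the third.

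Now let $V\to V'$ be a map in $\cW_p$ with image $I$. By heredity, $\Ext^1(V'/I,V)\to\Ext^1(V'/I,I)$ is onto. So $V'$ is the pushout along $V\to I$ of an inclusion $V\to E$, and there is an exact sequence $0\to V\to I\oplus E\to V'\to0$. Hence $I\in\cW_p$, and then the kernel and the cokernel lie in $\cW_p$ too.
\end{proof}

\begin{remark}
Suppose that $X$ is finite and that any two points are joined by at most one directed path in its Hasse diagram. Then the $P_x$ form a system for that diagram, and Proposition \ref{wide} describes all of $\Loc\B(X)$ algebraically, whether or not $X$ is positive.
\end{remark}

Put $t_i=\cl T_i$, and let $L(T)$ be the group they span. By \eqref{euler}, the matrix $(\chi(t_i,t_j))$ equals $(1-N)^{-1}$, where $N$ counts arrows. It follows that
\[
d(v)=(\chi(t_i,v))_i\qquad\text{and}\qquad d'(v)=(\chi(v,t_i))_i
\]
are isomorphisms from $L(T)$ to the group of integer vectors on $Q$, and that both carry $q$ to $q_Q$. The map $d$ carries $\chi$ to the Euler form $\dim\Hom-\dim\Ext^1$.

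\begin{lemma}\label{reflect}
Let $Q$ be an oriented forest and $i$ a source. Replacing $T_i$ by $T_i'=\cone(T_i\to\bigoplus_{i\to j}T_j)$ gives a system $T'$ for the reflected quiver, with $\cF(T')=\cF(T)$. The vector $d(v)$ changes by the reflection at $i$.
\end{lemma}

\begin{proof}
Let $l\neq i$. Every path from $i$ to $l$ starts with a unique arrow, so $[T_i',T_l]_*=0$. Since $[T_l,T_i]_*=0$, we have $[T_l,T_i']_*\cong\bigoplus_{i\to j}[T_l,T_j]_*$. This group has as a basis the paths from $l$ to $i$ in the reflected quiver. The same two vanishing statements give $[T_i',T_i']_*\cong[T_i',\Sigma T_i]_*\cong[T_i,T_i]_*$. Finally, $\cl T_i'=\sum_{i\to j}t_j-t_i$.
\end{proof}

\begin{lemma}\label{dynkin}
Let $T$ be a Dynkin system, and let $E,E'\in\cF(T)$ be exceptional.
\begin{itemize}
\item[(a)] If $\alpha\in L(T)$ and $q(\alpha)=1$, then $\alpha=\cl T_i'$ for a source $i$ of a Dynkin system $T'$ with $\cF(T')=\cF(T)$.
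\item[(b)] $H_*(E)$ is a free abelian group concentrated in one degree, and the module $H_*(E^p)=H_*(E)\otimes\Fp$ is indecomposable for every $p$.
\item[(c)] If $\cl E=\cl E'$, then $E\cong E'$.
\item[(d)] $[E,E']_*$ is free and concentrated in one degree.
\end{itemize}
\end{lemma}

\begin{proof}
(a) After suspending the system if necessary, $d(\alpha)\ge0$. By (Q3) and Lemma \ref{reflect}, we may assume that $d(\alpha)$ is the unit vector at a source $i$. This vector is $d(t_i)$, so $\alpha=t_i$.

(b) By Lemma \ref{kappa}(d), $[E,E^p]_*$ is $\Fp$ in degree $0$. Hence $[E^p,E^p]_0=\Fp$: use the triangle $E\to E\to E^p\to\Sigma E$ if $p\neq0$, and Lemma \ref{kappa}(c) if $p=0$. So $E^p$ is indecomposable. By \eqref{approx}, $H_*(E^p)$ is an indecomposable module in a single degree. By Lemma \ref{kappa}(d), any $p$-torsion in the finitely generated group $H_*(E)$ would contribute to both degrees of $H_*(E^p)$. So there is none, and (b) follows.

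(c) By (a), we may assume that $E'=T_i$. By (b) and \eqref{euler}, $[T_i,E]\cong\Z$. Let $f$ be a generator. For every $p$, the map $H_0(f^p)$ is a nonzero homomorphism between indecomposables with the same dimension vector. It is invertible by (Q2). So all $f^p$ are invertible, and $\cone f=0$ by Lemma \ref{kappa}(a).

(d) By (a) and (c), we may assume that $E$ is a member of $T$. Now apply (b) to $E'$.
\end{proof}

\subsection{Dynkin systems and Kronecker systems}

The \emph{Kronecker quiver} has two vertices and two parallel arrows. A \emph{crown} is a poset whose comparability graph is a cycle of length at least four. The order relations alternate along such a cycle, since otherwise it would have a chord. The vector with alternating entries $\pm1$ has $q=0$, so a crown is not positive.

\begin{proposition}\label{dichotomy}
If $Y\subseteq X$ is finite and positive, then $\cF(Y)=\cF(T)$ for a Dynkin system $T$. If $X$ is not positive, then $\B(X)$ contains a Kronecker system.
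\end{proposition}

\begin{proof}
Let $Y$ be a finite subset all of whose proper subsets are positive. We first show, by induction on $|Y|$, that either $Y$ is a crown or $\cF(Y)=\cF(T)$ for a system whose quiver $Q$ is a forest. In the second case $L(T)=\Z^Y$, so $Q$ is Dynkin if and only if $Y$ is positive. This will prove the first assertion.

Suppose that $Y$ is nonempty and not a crown. Then it contains no crown. So its comparability graph has no induced cycle of length at least four. By Dirac's theorem \cite{Dir61}, such a graph has a vertex whose neighbours are pairwise adjacent. Thus there is $x\in Y$ such that the points of $Y$ comparable to $x$ form a chain. Let $a$ be the largest point of $Y$ below $x$ and $b$ the least point above $x$. If one of them does not exist, read $P_a$ or $P_b$ as $0$. Put $Y'=Y\setminus\{x\}$ and
\[
S=\cone(P_a\to P_x),\qquad M=\cone(P_a\to P_b),\qquad N=\cone(P_x\to P_b).
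\]
The octahedral axiom gives a triangle $S\to M\to N\to\Sigma S$. For $y\in Y'$ we have $y\le x\Leftrightarrow y\le a$ and $x\le y\Leftrightarrow b\le y$. Hence $[P_y,S]_*=0$ and $[N,P_y]_*=0$. It follows that
\begin{equation}\label{onepoint}
[C,S]_*=0\quad\text{and}\quad[M,C]_*\xrightarrow{\ \cong\ }[S,C]_*\qquad\text{for all }C\in\cF(Y').
\end{equation}
Also $[S,S]_*\cong[P_x,S]_*\cong[P_x,P_x]_*$, so $S$ is exceptional.

By induction, $\cF(Y')=\cF(T')$ for a Dynkin system $T'$. If $M=0$, add $S$ to $T'$ as an isolated vertex. Otherwise $M$ is $P_b$, or $\Sigma P_a$, or the reflected object of the system $P_a\to P_b$. So $M$ is exceptional. By Lemma \ref{dynkin}(a) and (c), we can choose $T'$ with $M$ as a member. Add the vertex $S$ and the single arrow $S\to M$. By \eqref{onepoint}, the result is in both cases a system whose quiver is a forest. It generates $\cF(Y)$, which completes the induction.

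Now suppose that $X$ is not positive, and take a minimal finite subset $Y$ that is not positive. If $Y$ is a crown, then $(P_y)_{y\in Y}$ is a system of Euclidean type $\widetilde A$ in which every vertex is a source or a sink. Otherwise the forest above is not Dynkin, so it contains a Euclidean subtree, and we restrict the system to that subtree. The extending vertex of a Euclidean tree is a leaf.

In both cases we obtain a Euclidean system $T$ with an extending vertex $e$ that is a source or a sink. The other members form a Dynkin system $T'$. Its highest root $\theta$ satisfies $\sum_j\theta_j=2$, where $j$ runs over the neighbours of $e$. Suppose that $e$ is a sink. Then $[T_e,C]_*=0$ and $[C,T_e]_*\cong\bigoplus_j[C,T_j]_*$ for $C\in\cF(T')$. By Lemma \ref{dynkin}(a), there is an exceptional $E\in\cF(T')$ with $d'(\cl E)=\theta$. By Lemma \ref{dynkin}(d) and \eqref{euler}, $[E,T_e]_*$ is $\Z^2$ in degree $0$. So $E$ and $T_e$ form a Kronecker system. If $e$ is a source, choose $E$ with $d(\cl E)=\theta$. In the same way, $[E,T_e]_*=0$ and $[T_e,E]_*$ is $\Z^2$ in degree $0$.
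\end{proof}

Suppose that $X$ is positive. Then $\Phi_Y=\Phi\cap\Z^Y$ is a simply laced root system for every finite $Y\subseteq X$. By Proposition \ref{dichotomy} and Lemma \ref{dynkin}, every $\alpha\in\Phi$ is the class of an exceptional object $R_\alpha$, unique up to isomorphism. We have $R_{e_x}=P_x$ and $R_{-\alpha}=\Sigma R_\alpha$, and $R_\alpha\in\cF(Y)$ for $\alpha\in\Phi_Y$.

\begin{cor}\label{roots}
Let $X$ be positive.
\begin{itemize}
\item[(a)] $[R_\alpha,R_\beta]_*$ is free of rank $|\chi(\alpha,\beta)|$, and $[R_\alpha,R_\beta]_0\neq0$ if and only if $\chi(\alpha,\beta)>0$. Each of the groups $[R_\alpha,R_\beta^p]_*$ and $[R_\alpha^p,R_\beta^p]_*$ vanishes if and only if $\chi(\alpha,\beta)=0$.
\item[(b)] For finite $Y\subseteq X$ and $A\in\B(X)$, there are countably many $\beta_i\in\Phi_Y$ and a morphism $\bigoplus_iR_{\beta_i}^p\to A^p$ that induces an isomorphism on $[C,-]_*$ for all $C\in\cF(Y)$. It is invertible if $A\in\cF(Y)$.
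\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Lemma \ref{dynkin}(d), \eqref{euler} and Lemma \ref{kappa}. For (b), use \eqref{approx} for a Dynkin system generating $\cF(Y)$, and decompose the two modules by (Q2). If $V$ is indecomposable with dimension vector $d(\beta)$, then $A_V\cong R_\beta^p$ by Lemma \ref{dynkin}(b).
\end{proof}

\section{Localizing subcategories in the non-positive case}\label{nonpositive}

We use rank one Kronecker modules of infinite length, together with a transfinite form of the process of simplification. Both ideas are due to Ringel \cite{Rin76,Rin99}. For the derived category of the Kronecker quiver, the kernels of coproduct-preserving homological functors were classified by Krause--Stevenson \cite{KS17}. The last step of the proof of Theorem \ref{negative} is a counterpart of one consequence of their result.

Fix $k=\Fp$. A Kronecker module is a pair of linear maps between two $k$-vector spaces. Let $D$ be a set of monic irreducible polynomials in $k[t]$. Let $V_D\subseteq k(t)$ consist of the fractions $f/g$ where $g$ is a product of distinct members of $D$ and $\deg f<\deg g$. Put $V_D^+=k\oplus V_D$. Define the modules
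\[
M_D=(1,t\colon V_D\to V_D^+),\qquad S_g=(1,t\colon k[t]/(g)\to k[t]/(g)),
\]
where $g$ is monic and irreducible. The element $1\in V_D^+$ spans the submodule $M_\emptyset$. Partial fractions give $M_D/M_\emptyset\cong\bigoplus_{g\in D}S_g$.

\begin{lemma}\label{bricks}
We have $\Hom(S_g,M_E)=0$ and $\Hom(M_D,M_D)=k$. If $D\setminus E$ is infinite, then $\Hom(M_D,M_E)=0$.
\end{lemma}

\begin{proof}
A homomorphism $S_g\to M_E$ gives a $k[t]$-linear map $k[t]/(g)\to k(t)$, so it vanishes. A homomorphism $M_D\to M_E$ is determined by a linear map $\psi\colon V_D^+\to V_E^+$ with $\psi(tv)=t\psi(v)$ for $v\in V_D$. For $g\in D$ we get $\psi(t^i/g)=t^i\psi(1/g)$ for $i\le\deg g$, and hence $\psi(1)=g\psi(1/g)$. So $\psi$ is multiplication by $u=\psi(1)$, and $u/g\in V_E^+$ for all $g\in D$. If $D=E$, then $u$ has no poles and is constant. If $D\setminus E$ is infinite, then the numerator of $u$ has infinitely many irreducible factors, so $u=0$.
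\end{proof}

Let $\mathcal D$ be a family of infinite sets $D$ as above, with pairwise finite intersections. For $\mathcal J\subseteq\mathcal D$, let $\cW_{\mathcal J}$ be the class of modules $N$ that have a filtration $(N_\lambda)_{\lambda\le\tau}$ of the following kind: $\tau$ is a countable ordinal, $N_0=0$, $N_\tau=N$, the filtration takes unions at limit ordinals, and each factor $N_{\lambda+1}/N_\lambda$ is zero or isomorphic to $M_D$ for some $D\in\mathcal J$.

\begin{lemma}\label{simplify}
The class $\cW_{\mathcal J}$ is wide and closed under countable sums. It contains no $S_g$, and it contains $M_D$ with $D\in\mathcal D$ only if $D\in\mathcal J$.
\end{lemma}

\begin{proof}
Concatenating filtrations shows closure under extensions and countable sums. Let $N\in\cW_{\mathcal J}$. Since $S_g$ is finite-dimensional, a nonzero map $S_g\to N$ would induce a nonzero map to some factor. So $\Hom(S_g,N)=0$. Consequently, a map $M_D\to N$ that kills $1$ is zero.

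Call a submodule $I\subseteq N$ \emph{aligned} if, for every $\lambda$, the image of $I\cap N_{\lambda+1}$ in $N_{\lambda+1}/N_\lambda$ is zero or the whole factor. In that case the induced filtrations show that $I$ and $N/I$ lie in $\cW_{\mathcal J}$. The union of a chain of aligned submodules is aligned. If $I$ is aligned in $N$ and $I'/I$ is aligned in $N/I$, then $I'$ is aligned in $N$, by the identity $I'\cap(N_{\lambda+1}+I)=(I'\cap N_{\lambda+1})+I$.

Let $f\colon M_D\to N$ be nonzero, with $D\in\mathcal D$. There is $\lambda$ with $f(1)\in N_{\lambda+1}\setminus N_\lambda$. The composite $M_D\to N/N_{\lambda+1}$ kills $1$, so $f$ lands in $N_{\lambda+1}$. By Lemma \ref{bricks}, the induced map to $N_{\lambda+1}/N_\lambda$ is invertible and $D\in\mathcal J$. Thus $f$ is injective and has aligned image.

Now let $f\colon N'\to N$ be any map in $\cW_{\mathcal J}$. We show by transfinite induction that each $f(N'_\mu)$ is aligned. Limit steps are unions of chains. For a successor step, apply the previous paragraph to
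\[
N'_{\mu+1}/N'_\mu\longrightarrow N/f(N'_\mu).
\]
This map is zero, or injective with aligned image, so $f(N'_{\mu+1})$ is aligned. The kernel of the displayed map is the image of $\ker f\cap N'_{\mu+1}$. So $\ker f$ is aligned as well. Therefore the kernel and the cokernel of $f$ lie in $\cW_{\mathcal J}$.
\end{proof}

\begin{theorem}\label{negative}
If $X$ is not positive, then the power set of $\mathbb R$ embeds into the poset $\Loc\B(X)$, which has exactly $2^{\mathfrak c}$ elements. Moreover, there are two different localizing subcategories on which exactly the same continuous homological functors vanish.
\end{theorem}

\begin{proof}
Choose a Kronecker system $T$ by Proposition \ref{dichotomy}. A countably infinite set has $\mathfrak c$ infinite subsets with pairwise finite intersections. So we can take $|\mathcal D|=\mathfrak c$, for any $p$. Lemma \ref{simplify} and Proposition \ref{wide} embed the power set of $\mathcal D$ into $\Loc\langle T\rangle\subseteq\Loc\B(X)$. An object of $\B(X)$ is determined by a separable C*-algebra and countably many ideals. So there are at most $\mathfrak c$ isomorphism classes, and at most $2^{\mathfrak c}$ localizing subcategories.

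For the last assertion, take $k=\mathbb Q$ and $D=\{t-1,t-2,\dots\}$. For $n\geq0$, let $M_n=(V_n\rightrightarrows V_n^+)$ be the module attached to $\{t-1,\dots,t-n\}$, and put $O_n=A_{M_n}$. By Lemma \ref{realize}, the inclusions lift to morphisms $O_n\to O_{n+1}$. Let $A$ be their homotopy colimit.

An object $K\in\langle T\rangle$ for which $H_*(K)$ is rational satisfies $K\cong K^0$, so by \eqref{approx} it is determined by $H_*(K)$. In particular, $A\cong A_{M_D}$. Put $B=A_{S_t}$. Lemma \ref{simplify} for $\mathcal J=\mathcal D=\{D\}$ and Proposition \ref{wide} show that $B\notin\langle A\rangle$.

Let $h$ be a continuous homological functor vanishing on $\langle A\rangle$, and put $h_*=h\oplus h\Sigma$. We show that $h_*(B)=0$. Then $h$ vanishes on $\langle A,B\rangle$, which finishes the proof.

Evaluation at $t=0$ is a homomorphism $M_D\to S_t$. Lift it to $A\to B$. Its restriction to $M_{n+1}$ is surjective, with kernel $\frac{t}{t-n-1}M_n\cong M_n$. So the composite $O_{n+1}\to A\to B$ lies in a triangle
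\[
O_n\longrightarrow O_{n+1}\longrightarrow B\xrightarrow{\ \delta_n\ }\Sigma O_n.
\]
The middle map factors through $A$. Therefore $h_*(\delta_n)$ is injective.

We can take for $C_{S_t}$ the cone of the arrow of $T$ that acts as $t$. Lemma \ref{kappa}(c) then gives isomorphisms
\[
[B,\Sigma O_n]\cong[C_{S_t},\Sigma O_n]\cong V_n^+/tV_n,
\]
compatible with the lifted inclusions. The last space is one-dimensional, and it is spanned by the class of $1$ because $1/t\notin V_n$. These classes define compatible morphisms $\zeta_n\colon B\to\Sigma O_n$. Since $\delta_n$ is a rational multiple of $\zeta_n$, each $h_*(\zeta_n)$ is injective. Hence $h_*(B)$ embeds into $\varinjlim h_*(\Sigma O_n)=h_*(\Sigma A)=0$.
\end{proof}

\section{Classification by noncrossing partitions}\label{classification}

\subsection{Decomposition over the residue fields}

In this subsection $X$ is positive. We use two consequences of positivity. First,
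\begin{equation}\label{claw}
\text{no point lies above, or below, four pairwise incomparable points.}
\end{equation}
Indeed, otherwise $q(2e_x-e_{y_1}-\dots-e_{y_4})=0$. Second, expanding $q(\alpha-\beta)\geq1$ gives
\begin{equation}\label{oneway}
\chi(\alpha,\beta)+\chi(\beta,\alpha)\le1\qquad\text{for distinct roots }\alpha,\beta.
\end{equation}

\begin{lemma}\label{bounded}
Let $X$ be connected and satisfy \textup{(F)}, with $r$ maximal points. Then every root has at most $24r$ nonzero coordinates.
\end{lemma}

\begin{proof}
Every point lies below a maximal one. By \eqref{claw}, antichains in $X$ have at most $3r$ elements. Let $\alpha$ be a root and $Y=\{y\mid\alpha_y\ne0\}$. It suffices to show that chains in $Y$ have at most $8$ elements, since then $Y$ is a union of $8$ antichains.

The poset $Y$ is connected, as otherwise $q(\alpha)\geq2$. Distinct comparable points $y,z$ give roots $e_y,e_z$ with product $1$ for the inner product $\chi(v,w)+\chi(w,v)$. So $\Phi_Y$ is irreducible. In type $E$ we have $|Y|\le8$. In types $A$ and $D$, realize the roots as vectors $\pm\varepsilon_i\pm\varepsilon_j$ with $(\varepsilon_i)$ orthonormal. View $\alpha$ and the $e_y$ as the $|Y|+1$ edges of a multigraph whose vertices are the indices that occur.

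There are at least $|Y|$ vertices, since the $e_y$ are linearly independent. Every vertex has degree at least $2$, since all coefficients in the relation $\alpha-\sum\alpha_ye_y=0$ are nonzero. The degrees add up to $2|Y|+2$, so each is at most $4$. The edges belonging to a chain meet pairwise. Hence there are at most $7$ of them.
\end{proof}

\begin{lemma}\label{nilpotent}
Consider a sequence of morphisms $R_{\alpha_1}\to R_{\alpha_2}\to\cdots$ in which $\alpha_n\ne\alpha_{n+1}$ and all composites are nonzero. Then the roots $\alpha_n$ are pairwise distinct. If $X$ satisfies \textup{(F)}, the sequence is finite.
\end{lemma}

\begin{proof}
By Corollary \ref{roots}(a), $\chi(\alpha_n,\alpha_m)>0$ for $n<m$. If $\alpha_n=\alpha_m$ with $m>n+1$, then the pair $\alpha_n,\alpha_{n+1}$ violates \eqref{oneway}. This proves the first assertion.

Assume (F), and suppose that the sequence is infinite. All $\alpha_n$ live on one component of $X$, so we may assume that $X$ is connected. There are finitely many positive posets of a given size, each with finitely many roots. By Lemma \ref{bounded}, we may pass to a subsequence and write
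\[
\alpha_n=\sum_{i=1}^sv_i\,e_{y^i_n},
\]
with $s$ and the $v_i$ independent of $n$. By Ramsey's theorem, we may also assume that, for $m\neq n$, the validity of $y^i_m\le y^j_n$ depends only on $i$, $j$ and the sign of $m-n$. The poset $X$ has no infinite antichain and no infinite strictly increasing sequence. So each sequence $(y^i_n)_n$ is weakly decreasing.

Write $i\preceq j$ if $y^i_m\le y^j_n$ for $m>n$. This is a preorder. If $i\not\preceq j$, then $y^i_m\not\le y^j_n$ for all $m$ and $n$, because $y^i_m$ decreases with $m$. For each equivalence class $I$ of the preorder, choose $i\in I$ and a point $z_I=y^i_{n_I}$, with $n_I>n_J$ whenever $I\prec J$. Then $z_I\le z_J$ if and only if $I\preceq J$. Put $v_I=\sum_{i\in I}v_i$ and $w=\sum_Iv_Ie_{z_I}$. We obtain
\[
\chi(\alpha_2,\alpha_1)=\sum_{i\preceq j}v_iv_j=q(w).
\]

If $y^i_1\le y^j_2$ and $j\preceq j'$, then $y^i_1\le y^j_3\le y^{j'}_2$. So the condition $y^i_1\le y^j_2$ depends on $j$ only through its class, and $\chi(\alpha_1,\alpha_2)$ is a linear combination of the $v_I$. Since $\chi(\alpha_1,\alpha_2)>0$, we get $w\neq0$. Hence $\chi(\alpha_2,\alpha_1)>0$ as well, contradicting \eqref{oneway}.
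\end{proof}

\begin{proposition}\label{decompose}
Let $X$ be positive and satisfy \textup{(F)}. For all $A\in\B(X)$ and all $p$, the object $A^p$ is a countable direct sum of objects $R_\alpha^p$.
\end{proposition}

\begin{proof}
We adapt the usual construction of projective covers. Put $N(\alpha)=[R_\alpha,A^p]$, a countable $\Fp$-vector space. Let $N'(\alpha)$ be the span of the composites $R_\alpha\to R_\beta\to A^p$ with $\beta\neq\alpha$. Choose morphisms $\xi_i\colon R_{\alpha_i}\to A^p$ that represent bases of all the spaces $N(\alpha)/N'(\alpha)$. Extend them by Lemma \ref{kappa}(c) to a morphism $\varphi\colon\bigoplus_iR^p_{\alpha_i}\to A^p$. On $[R_\alpha,-]$, it induces the map
\[
\varphi_\alpha\colon\bigoplus_i[R_\alpha,R_{\alpha_i}]\otimes\Fp\longrightarrow N(\alpha),\qquad f\otimes1\longmapsto\xi_i\circ f.
\]
The $R_\alpha$ include all $P_x$ and $\Sigma P_x$. So it suffices to show that every $\varphi_\alpha$ is bijective.

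For injectivity, let $Y\subseteq X$ be finite. Consider the finite-dimensional algebra
\[
\Lambda=\bigoplus_{\alpha,\beta\in\Phi_Y}[R_\alpha,R_\beta]\otimes\Fp.
\]
By the first part of Lemma \ref{nilpotent}, the summands with $\alpha\neq\beta$ form a nilpotent ideal $J$. The quotient is a product of copies of $\Fp$, so $J$ is the radical. By Corollary \ref{roots}(b), the $\Lambda$-module $N=\bigoplus_{\alpha\in\Phi_Y}N(\alpha)$ is projective. The $\xi_i$ with $\alpha_i\in\Phi_Y$ are linearly independent modulo $NJ$. Complete them to a basis of $N/NJ$ by further elements of the spaces $N(\alpha)$. The resulting projective cover of $N$ is an isomorphism, as $N$ is projective. So, for $\alpha\in\Phi_Y$, the map $\varphi_\alpha$ is injective on the sum of the terms with $\alpha_i\in\Phi_Y$. Since $Y$ is arbitrary, every $\varphi_\alpha$ is injective.

Suppose that some $\varphi_{\beta_1}$ is not surjective. Consider a composite
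\[
R_{\beta_1}\to\dots\to R_{\beta_n}\xrightarrow{\ \xi\ }A^p
\]
outside its image; one exists for $n=1$. Modulo the image of $\varphi_{\beta_n}$, the map $\xi$ is a finite sum of composites $R_{\beta_n}\to R_\beta\to A^p$ with $\beta\neq\beta_n$. Substituting a suitable one of them for $\xi$ gives a longer composite outside the image of $\varphi_{\beta_1}$. Repeating this produces an infinite sequence that Lemma \ref{nilpotent} forbids.
\end{proof}

The next result shows that (F) is needed.

\begin{proposition}\label{extra}
Let $X$ be positive and violate \textup{(F)}. Then some nonzero localizing subcategory of $\B(X)$ contains no nonzero object $C^p$ with $C$ finite.
\end{proposition}

\begin{proof}
We first choose points $l_i$ and $m_i$ for $i\ge1$, with $l_i\le m_i$ and $l_i\le m_{i+1}$. If there is a sequence $x_1<x_2<\cdots$, put $l_i=m_i=x_i$.

Otherwise every point lies below a maximal point, and some component has infinitely many maximal points. Join two of these by an edge if they have a common lower bound. The resulting graph is connected. Suppose that a vertex $m$ has infinitely many neighbours, and choose a common lower bound with $m$ for each. By \eqref{claw} and Ramsey's theorem, four of these bounds are pairwise comparable. The least of them lies below four maximal points, contrary to \eqref{claw}. So the graph is locally finite. By K\"onig's lemma, it contains an infinite geodesic $m_1,m_2,\dots$. Let $l_i$ be a common lower bound of $m_i$ and $m_{i+1}$. Since the path is geodesic, $l_i\le m_j$ only for $j\in\{i,i+1\}$.

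In both cases, $Z=\{l_i,m_i\mid i\geq1\}$ is infinite and connected, and each of its points lies above only finitely many others. For $z\in Z$, the set $I_z=\{i\mid z\le m_i\}$ is a nonempty interval, and $z\le l_i$ if and only if $i,i+1\in I_z$.

Let $\cL$ consist of those $A\in\langle P_z\mid z\in Z\rangle$ for which $[P_{z'},A]_*\to[P_z,A]_*$ is bijective whenever $z\le z'$ in $Z$. This subcategory is localizing. Consider the morphism $\bigoplus_iP_{l_i}\to\bigoplus_iP_{m_i}$ whose $i$th component is the difference of the canonical maps to $P_{m_{i+1}}$ and $P_{m_i}$. Applying $[P_z,-]$ gives the simplicial chain complex of the path $I_z$. Its homology is $\Z$, by the augmentation. So the cone of this morphism is a nonzero object of $\cL$.

Suppose that $0\ne C^p\in\cL$ with $C$ finite. By Corollary \ref{roots}(b), $\cL$ contains some $R^p_\alpha$. For $x\notin Z$, the functor $A\mapsto\K_*(A(\{x\}))$ vanishes on $\cL$, so $\alpha_x=0$. The number $|\chi(e_z,\alpha)|=\dim[P_z,R_\alpha^p]_*$ does not depend on $z\in Z$. It is zero if $z$ lies below no point of $\{x\mid\alpha_x\neq0\}$, and such $z$ exist. It is nonzero if $z$ is maximal in that set. This is a contradiction.
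\end{proof}

\subsection{Classification}

\begin{theorem}\label{main}
For a countable poset $X$, the following are equivalent:
\begin{itemize}
\item[(i)] every localizing subcategory of $\B(X)$ is generated by objects $C\otimes\kappa(p)$ with $C$ finite and $p\in\Spec\Z$;
\item[(ii)] $X$ is positive and satisfies \textup{(F)}.
\end{itemize}
If they hold, then $\Loc\B(X)\cong\prod_{p\in\Spec\Z}\NC(X)$. The isomorphism and its inverse are
\[
\cL\longmapsto\big(\{\alpha\in\Phi\mid R_\alpha^p\in\cL\}\big)_p,\qquad
(\Psi_p)_p\longmapsto\langle R^p_\alpha\mid p\in\Spec\Z,\ \alpha\in\Psi_p\rangle.
\]
\end{theorem}

\begin{proof}
Assume (i). There are only countably many objects $C^p$ with $C$ finite, so there are at most $\mathfrak c$ localizing subcategories. By Theorem \ref{negative}, $X$ is positive. By Proposition \ref{extra}, it satisfies (F).

Assume (ii). Let $\cL$ be localizing, and put $\Psi_p=\{\alpha\mid R^p_\alpha\in\cL\}$. By Lemma \ref{kappa}(a) and Proposition \ref{decompose}, $\cL$ is generated by the objects $R_\alpha^p$ that it contains. This proves (i), and shows that $\cL\mapsto(\Psi_p)_p$ is an order embedding with the stated inverse on its image.

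We show that $\Psi_p={}^\perp(\Psi_p^\perp)$, so that $\Psi_p\in\NC(X)$. One inclusion is clear. Let $\gamma\in{}^\perp(\Psi_p^\perp)$. There is a triangle $A\to R_\gamma\to B\to\Sigma A$ with
\[
A\in\langle R_\alpha\mid\alpha\in\Psi_p\rangle,\qquad[R_\alpha,B]_*=0\quad\text{for all }\alpha\in\Psi_p.
\]
It is given by the usual attachment of cells \cite[proof of Theorem 3.1]{Nee96}. Countable coproducts suffice for that construction, because $\Psi_p$ is countable and the functors $[R_\alpha,-]_*$ are continuous with countable values.

By Proposition \ref{decompose}, $B^p$ is a sum of objects $R^p_\beta$. Since $[R_\alpha,B^p]_*=0$ for $\alpha\in\Psi_p$, Corollary \ref{roots}(a) puts all these $\beta$ in $\Psi_p^\perp$. Hence $[R_\gamma,B^p]_*=0$, and so $[R_\gamma^p,B^p]_*=0$. Thus $R^p_\gamma$ is a direct summand of $A^p\in\langle R_\alpha^p\mid\alpha\in\Psi_p\rangle\subseteq\cL$. This means that $\gamma\in\Psi_p$.

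Finally, let subsets $S_p\subseteq\Phi$ be given. The subcategory
\[
\{A\in\B(X)\mid[A,R^p_\beta]_*=0\text{ for all $p$ and all }\beta\in S_p\}
\]
is localizing. By Lemma \ref{kappa}(b) and Corollary \ref{roots}(a), it contains $R_\alpha^p$ if and only if $\alpha\in{}^\perp S_p$. So every element of $\prod_p\NC(X)$ occurs.
\end{proof}

\subsection{Case of finite spaces}

\begin{cor}\label{finite}
For a finite $T_0$-space $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is positive;
\item[(b)] $\Loc\B(X)\cong\prod_{p\in\Spec\Z}\NC(W)$ for a finite Weyl group $W$;
\item[(c)] localizing subcategories are determined by their supports for some family of continuous homological functors;
\item[(d)] every localizing subcategory is generated by one object;
\item[(e)] there are fewer than $2^{\mathfrak c}$ localizing subcategories.
\end{itemize}
In this case one can take for $W$ the Weyl group of the root system $\Phi$, and in \textup{(c)} the functors $A\mapsto[R_\alpha,A^p]_*$.
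\end{cor}

\begin{proof}
Each of (b) and (d) leaves room for at most $\mathfrak c$ subcategories. So, by Theorem \ref{negative}, each of (b)--(e) implies (a).

Assume (a). Theorem \ref{main} gives (e). It also gives (d), since we can add up countably many generators. Choose a Dynkin system generating $\cF(X)$. The map $d$ identifies $\Phi$ with the roots of its quiver and $\chi$ with the Euler form. By (Q2) and (Q4), it matches the sets ${}^\perp S$ with the wide subcategories. So $\NC(X)\cong\NC(W)$, which proves (b).

Since $\chi$ is unimodular, there is an automorphism $c$ of $\Z^X$ with $\chi(v,w)=\chi(cw,v)$ for all $v,w$. Taking $v=w$ and $v=cw$ gives $q(cw)=q(w)$. Thus $c$ permutes $\Phi$, and ${}^\perp S=(cS)^\perp$. It follows that $\Psi=({}^\perp\Psi)^\perp$ for all $\Psi\in\NC(X)$. The functor $A\mapsto[R_\alpha,A^p]_*$ vanishes on the subcategory given by $(\Psi_p)_p$ if and only if $\alpha\in{}^\perp\Psi_p$. So the support determines every $\Psi_p$, which proves (c).
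\end{proof}

\begin{cor}\label{accordion}
Let $X$ be finite. Consider the support defined by the functors $A\mapsto\K_*(A^p(Z))$, for $p\in\Spec\Z$ and locally closed $Z\subseteq X$. It determines the localizing subcategories of $\B(X)$ if and only if each component of $X$ is an accordion space.
\end{cor}

\begin{proof}
Suppose that each component is an accordion. Then the $P_x$ form a Dynkin system with components of type $A$. Up to sign, each root $\alpha$ has $d'(\alpha)$ equal to the indicator function of a subpath $Z$ of the Hasse diagram, and $Z$ is locally closed. On the system $(P_x)$, the functors $[R_\alpha,-]_*$ and $A\mapsto\K_*(A(Z))$ restrict to isomorphic representations. Indeed, both are $\Z$ on $Z$ and zero elsewhere, and the arrows within $Z$ act invertibly. For the first functor, this follows from Corollary \ref{roots}(a), because $\chi(\alpha,e_y-e_x)=0$ for $x<y$ in $Z$. Hence the two functors vanish on the same objects $A_V$. By \eqref{approx}, they vanish on the same objects $A^p$. Now apply Corollary \ref{finite}.

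Suppose that some component is not an accordion. By Theorem \ref{negative}, we may assume that $X$ is positive. We claim that there is a root $\beta$ for which $x\mapsto\chi(e_x,\beta)$ takes two different nonzero values. If a vertex of the Hasse diagram has three neighbours, these four points give a system of type $D_4$, and its highest root yields the values $1$ and $2$. Otherwise the Hasse diagram of some component is a cycle. It has only one maximal and one minimal point, since $X$ contains no crown. So there are points $x<y<z$ and $x<y'<z$ with $y,y'$ incomparable. The root $\beta=e_z-e_y-e_{y'}$ yields the values $1$ and $-1$.

By Lemma \ref{dynkin}(a), $\beta$ is the class of a source in a system generating $\cF(X)$. The classes of the other members lie in ${}^\perp\beta$. So ${}^\perp\beta$ spans the hyperplane $\chi(-,\beta)=0$. Let $\cL\ne\B(X)$ be given by $\Psi_p={}^\perp\beta$ for all $p$. If $A\mapsto\K_*(A^p(Z))$ vanishes on $\cL$, then the linear form $v\mapsto\sum_{x\in Z}v_x$ vanishes on that hyperplane. So the indicator function of $Z$ is a multiple of $x\mapsto\chi(e_x,\beta)$, which forces $Z=\emptyset$. Thus $\cL$ and $\B(X)$ have the same support.
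\end{proof}

\subsection{Case of transfinite filtrations}

Let $\lambda>0$ be a countable ordinal, and let $X$ be the set of ordinals less than $\lambda$ with the reversed order. Its open sets are the initial segments of $\lambda$. A C*-algebra over $X$ is then an algebra $A$ with an increasing chain of ideals $(I_\xi)_{\xi\le\lambda}$ that is continuous at limit ordinals and runs from $I_0=0$ to $I_\lambda=A$.

A partition of a totally ordered set is \emph{noncrossing} if there are no elements $a<b<a'<b'$ with $a,a'$ in one block and $b,b'$ in another. Let $\NC_{\lambda+1}$ be the lattice of noncrossing partitions of $[0,\lambda]$, ordered by inclusion of equivalence relations.

\begin{cor}\label{ordinal}
For this space, $\Loc\B(X)\cong\prod_{p\in\Spec\Z}\NC_{\lambda+1}$.
\end{cor}

\begin{proof}
Condition (F) holds, and $X$ is positive because $2q(v)=\sum v_a^2+(\sum v_a)^2$. By Theorem \ref{main}, it remains to compute $\NC(X)$. Inequalities below refer to the usual order of ordinals.

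Put $e_\lambda=0$. The roots are the vectors $e_a-e_b$ with $a\neq b$ in $[0,\lambda]$. For $u<v\le\lambda$, the function $a\mapsto\chi(e_a,e_u-e_v)$ is the indicator function of $[u,v)$. So $e_a-e_b\in{}^\perp(e_u-e_v)$ if and only if $a$ and $b$ lie in the same block of the partition into $[u,v)$ and its complement. Hence $\NC(X)$ is the lattice of intersections of these two-block equivalence relations. All such intersections are noncrossing.

Conversely, let $B$ and $B'$ be blocks of a noncrossing partition with $\min B'<\min B$. The convex hull of $B$ is a union of blocks, and so it does not meet $B'$. Either this hull or its complement has the form $[u,v)$. So any two blocks are separated by a coarser partition of the two-block kind. Hence every noncrossing partition is such an intersection.
\end{proof}

For finite $\lambda=n$, this is the main theorem of \cite{Nad16}.

\end{document}
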